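\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\inn}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Wave maps blow up from the axis]{Polynomial blow up for critical wave maps, constructed from the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krieger--Schlag--Tataru ($\nu>\frac12$) and Gao--Krieger ($\nu>0$) on the existence of co-rotational wave maps $\R^{2+1}\to S^2$ of the form
\[
u(t,r)=Q(\lambda(t)r)+\eps(t,r),\qquad \lambda(t)=t^{-1-\nu},
\]
with $Q$ the ground state. We prescribe $\partial_ru(t,0)=2\lambda(t)$ and use $r$ as the evolution variable. Two contraction arguments then give an exact solution for all $\nu>0$. Neither a high order approximate solution nor any spectral theory is needed.
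\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is singularity formation for \emph{wave maps} $U:\R^{2+1}\to S^2\subset\R^3$, that is, for solutions of
\[
-U_{tt}+\Delta U=\big(|U_t|^2-|\nabla_xU|^2\big)U .
\]
The problem is \emph{energy critical}: the rescaling $U(t,x)\mapsto U(\lambda t,\lambda x)$ preserves the energy as well as the equation. We consider \emph{co-rotational} maps $U=(e^{i\theta}\sin u,\cos u)$, where $u=u(t,r)$ and $x_1+ix_2=re^{i\theta}$. For these the equation becomes
\begin{equation}\label{eq:WM}
P(u):=-u_{tt}+u_{rr}+\frac1ru_r-\frac{\sin 2u}{2r^2}=0,
\end{equation}
with energy $\cE(u)=\int_0^\infty(u_t^2+u_r^2+r^{-2}\sin^2u)\,r\,dr$. The ground state harmonic map is the static solution $Q(r)=2\arctan r$.

Shatah and Tahvildar-Zadeh \cite{STZ} solved the Cauchy problem for \eqref{eq:WM} locally in the energy space. Struwe \cite{Struwe} showed that at a singularity a rescaled copy of $Q$ bubbles off along a sequence of times, faster than at the self-similar rate. A power law $\lambda(t)=t^{-1-\nu}$ is therefore possible only for $\nu>0$. Krieger, Schlag and Tataru \cite{KST} realized every $\nu>\frac12$, and Gao and Krieger \cite{GK} every $\nu>0$. Different blow up regimes were found by Rodnianski and Sterbenz \cite{RS}, in higher equivariance classes, and by Rapha\"el and Rodnianski \cite{RR}. Jendrej, Lawrie and Rodriguez \cite{JLR} used modulation and energy estimates to construct blow up solutions with prescribed radiation, and they point out that their method recovers the power laws for sufficiently large $\nu$. For the quintic wave equation on $\R^{3+1}$, Kadar \cite{Kadar} corrects approximate solutions of Krieger--Schlag--Tataru type to exact ones by energy estimates.

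We give here an elementary proof of the result of \cite{GK}. For a disc $D\subset\R^2$ centered at the origin, or for $D=\R^2$, put
\[
\|(f_0,f_1)\|_{\cH^s(D)}:=\|e^{i\theta}f_0\|_{H^{1+s}(D)}+\|e^{i\theta}f_1\|_{H^{s}(D)} .
\]
The energy of the error inside the light cone is measured by
\[
\cE_{loc}(\eps)(t):=\int_0^t\Big(\eps_t^2+\eps_r^2+\frac{\eps^2}{r^2}\Big)\,r\,dr .
\]

\begin{theorem}\label{thm:main}
Let $\nu>0$ and $\lambda(t)=t^{-1-\nu}$. There are $T>0$ and a finite energy solution
\[
u(t,r)=Q(\lambda(t)r)+\eps(t,r),\qquad 0<t\le T,
\]
of \eqref{eq:WM} which blows up at $t=0$ and has the following properties, for every $0\le s<\nu$ and every disc $D$.
\begin{itemize}
\item[(a)] We have $u=\pi$ for $r\ge1$, and $(u,u_t)\in C((0,T];\cH^s(D))$. In particular, the data at $t=T$ are of class $H^{1+\nu-}\times H^{\nu-}$, and the map is constant outside a compact set.
\item[(b)] $\cE_{loc}(\eps)(t)\lesssim (t\lambda(t))^{-2}\log^2t$.
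\item[(c)] For $0<t\le T$,
\[
\|(\eps,\eps_t)(t)\|_{\cH^s(D)}\lesssim 1+t^{2\nu-(1+\nu)s}.
\]
The right side is bounded for all $s<\nu$ if $\nu\le1$, and for $s\le\frac{2\nu}{1+\nu}$ if $\nu>1$.
\item[(d)] There is a function $\eps_1$, independent of $s$ and supported in $r\le t$, such that $e^{i\theta}\eps_1$ is $C^\infty$ for $t>0$ and $(\eps-\eps_1,\partial_t(\eps-\eps_1))$ is bounded in $\cH^s(D)$ uniformly in $t\in(0,T]$.
\end{itemize}
\end{theorem}

\section{Remarks on the statement and on the proof}

\subsection{The statement}
Theorem 1.1 of \cite{GK} asserts data in $H^{1+\frac\nu2-}\times H^{\frac\nu2-}$ and the bound $\cE_{loc}(\eps)\lesssim(t\lambda)^{-1}\log^2t$. Parts (a) and (b) are stronger.\footnote{Regularity of the data refers to the co-rotational extension, or equivalently to the map $U$. If $u-\pi$ and $u_t$ are viewed instead as radial scalar functions on $\R^2$, ours lie in $H^{1+s}\times H^s$ for $s<\min\{1,\nu\}$. The restriction $s<1$ is already forced by $Q(|x|)\notin H^2_{loc}$.} That theorem also asserts that $(\eps,\eps_t)\in\cH^{\nu-}(\R^2)$ uniformly in $t$. This clause needs two qualifications, both of which apply to every solution and not only to ours.
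\begin{itemize}
\item The norms have to be local in space, as they are in \cite{KST}. Indeed $\partial_tQ(\lambda r)$ decays only like $r^{-1}$, so $\eps_t\notin L^2(\R^2)$ whenever $u$ has finite energy. For our solution $\eps$ is the explicit function $\pi-Q(\lambda r)$ when $r\ge1$. If this tail is cut off, (c) and (d) hold with $D=\R^2$.
\item For $\nu\le1$, part (c) is the asserted uniform bound. For $\nu>1$, uniformity up to $t=0$ can hold in the whole range $s<\nu$ only after a profile has been subtracted, as in (d). Accordingly, the estimate in the last section of \cite{GK} concerns the difference between $u$ and an approximate solution. For $\eps$ itself the range in (c) is the best possible:
\end{itemize}

\begin{prop}\label{prop:sharp}
Let $\nu>1$ and $s>\frac{2\nu}{1+\nu}$. There is no solution $Q(\lambda(t)r)+\eps$ of \eqref{eq:WM} on $(0,T]\times D$ with $\sup_t\|e^{i\theta}\eps(t)\|_{H^{1+s}(D)}<\infty$.
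\end{prop}

This is proved in Section~\ref{sec:sharp} and plays no role in the construction.

\subsection{The proof}
The argument of \cite{KST,GK} first builds an approximate solution with error $O(t^N)$, by an induction in algebras of functions with singular expansions at the light cone. It then removes the error by evolving in time, using the distorted Fourier transform of the linearized operator and a transference identity. The range $\nu\le\frac12$ requires in addition a fine analysis of the first iterate and new multilinear estimates. We replace all of this by two steps, in both of which we evolve in $r$.
\begin{itemize}
\item In a narrow cone $r\lesssim t$ we solve \eqref{eq:WM} \emph{exactly}, with $u_r(t,0)=2\lambda(t)$. Inverting the linearized elliptic operator from the axis is no worse than integrating twice in $r$, uniformly in $\lambda$. Since $\lambda$ is analytic, this compensates for $\partial_t^2$, as in the Cauchy--Kovalevskaya theorem.
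\item On the edge of that cone $u-\pi=O(t^\nu|\log t|)$, and the bubble is no longer visible. What remains is a $1+1$ dimensional wave equation with a Lipschitz nonlinearity. D'Alembert's formula gives a contraction in a weighted $L^1_t$ norm, with constant
\[
\frac{3}{(1+\nu)(3+\nu)},
\]
which is less than $1$ when $\nu>0$. The light cone needs no separate treatment.
\end{itemize}

The closest earlier idea is in \cite{KST}, where each correction to $Q(\lambda r)$ is found by solving an ODE with zero Cauchy data at $r=0$. The function $S(q_{tt})$ below is their first correction. The norm weighted by the distance to the boundary in Section~\ref{sec:inner} is the device of Nagumo \cite{Nagumo} and Walter \cite{Walter}. Analytic Cauchy problems with data on a singular hypersurface go back to Baouendi and Goulaouic \cite{BG}, and Kichenassamy and Littman \cite{KL} used such problems to prescribe blow up surfaces. Exchanging space and time in a one-dimensional wave equation is a standard tool in control theory, see \cite{Zuazua}. We do not obtain the expansions at the light cone which the method of \cite{KST,GK} provides.

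Apart from basic facts on holomorphic functions, Sobolev spaces and the one-dimensional wave equation, we use only Moser's inequality \cite[Theorem 2.87]{BCD}: if $g\in C^\infty(\R)$, $g(0)=0$ and $s\ge0$, then
\begin{equation}\label{eq:moser}
\|g(v)\|_{H^s(\R)}\le C(g,s,\|v\|_{L^\infty})\,\|v\|_{H^s(\R)} .
\end{equation}
On an interval, $H^s$ denotes the space of restrictions with the quotient norm, and \eqref{eq:moser} carries over by extension. Implicit constants may depend on $\nu$, $s$, $D$ and the number of derivatives taken.

\section{Construction of the solution near the axis}\label{sec:inner}

\begin{prop}\label{prop:inner}
There are $c\in(0,\frac1{12})$ and a real solution $u^{\inn}=Q(\lambda(t)r)+\eps^{\inn}$ of \eqref{eq:WM} in the cone $0\le r\le3ct$, $0<t\le1$, such that $\partial_ru^{\inn}(t,0)=2\lambda(t)$, the function $e^{i\theta}\eps^{\inn}$ is smooth in $(t,x)$, and for all $j,k\ge0$
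\begin{equation}\label{eq:inner}
\big|\partial_t^j\nabla_x^k(e^{i\theta}\eps^{\inn})\big|\lesssim t^{\nu-1-j}\,(\lambda^{-1}+r)^{1-k}\log(2+\lambda r).
\end{equation}
\end{prop}

We first work near a fixed time $t_0\in(0,1]$. The rescaling $(t,r)\mapsto(t_0t,t_0r)$ moves this time to $1$ and turns $Q(\lambda(t)r)$ into
\[
q(t,r)=Q(\ell(t)r),\qquad \ell(t)=\mu t^{-1-\nu},\qquad \mu=t_0^{-\nu}\ge1 .
\]
All constants below are independent of $\mu$. The function $q+\eps$ solves \eqref{eq:WM} if and only if
\begin{equation}\label{eq:eps}
L\eps=q_{tt}+\eps_{tt}+N(\eps),
\end{equation}
where
\[
L=\partial_r^2+\frac1r\partial_r-\frac{\cos2q}{r^2},\qquad
N(\eps)=\frac{\sin(2q+2\eps)-\sin2q-2\eps\cos 2q}{2r^2}.
\]

\subsection{The inverse of $L$}
We let $t$ and $r$ be complex. Fix $a\in(0,\frac14)$ such that $|t^{-2-2\nu}-1|\le\frac14$ on the disc $B=\{|t-1|<2a\}$, and let
\[
V=\{r\in\C:\ |r|^2<\mu^{-2}+2\Re(r^2)\}.
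\]
This set contains $\R$, and it is symmetric and star-shaped about $0$. On $B\times V$ we have $\Re(1+\ell^2r^2)\ge\frac14(1+\mu^2|r|^2)$, and hence
\[
|1+\ell^2r^2|\sim1+\mu^2|r|^2 .
\]
Thus $q=\int_0^r2\ell(1+\ell^2y^2)^{-1}dy$ is holomorphic on $B\times V$ and odd in $r$. Here and below, integrals are taken along segments. From $\sin q=\frac{2\ell r}{1+\ell^2r^2}$, $\cos q=\frac{1-\ell^2r^2}{1+\ell^2r^2}$ and $q_t=\frac{2\ell'r}{1+\ell^2r^2}$ we get
\begin{equation}\label{eq:q}
|\sin2q|+|\cos2q|\lesssim1,\qquad |q_{tt}|\lesssim\frac{\mu|r|}{1+\mu^2|r|^2}.
\end{equation}

By scaling invariance, $\phi=r/(1+\ell^2r^2)$ solves $L\phi=0$. Therefore $L\eps=\frac1{r\phi}\partial_r\big(r\phi^2\partial_r(\eps/\phi)\big)$, and a right inverse of $L$ is given by
\[
Sf(t,r)=\phi(r)\int_0^r\frac1{z\phi(z)^2}\int_0^zy\,\phi(y)f(t,y)\,dy\,dz=\int_0^rK(t,r,y)f(t,y)\,dy,
\]
where we suppress the dependence of $\phi$ on $t$, and
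\[
K(t,r,y)=y\,\phi(y)\phi(r)\int_y^r\frac{dz}{z\phi(z)^2}.
\]
The only zero of $\phi$ is the simple one at $r=0$. So the first formula shows that if $f$ is holomorphic and odd in $r$, then so is $Sf$, and $Sf=O(r^3)$.

\begin{lemma}\label{lem:K}
For $t\in B$, $r\in V$ and $y$ on the segment from $0$ to $r$,
\[
|K(t,r,y)|\lesssim|r-y|.
\]
\end{lemma}

\begin{proof}
We have $|\phi(z)|\sim|z|/(1+\mu^2|z|^2)$. Writing $r,y$ for the moduli $|r|,|y|$, we find
\begin{align*}
|K|&\lesssim\frac{y^2r}{(1+\mu^2y^2)(1+\mu^2r^2)}\int_y^r(z^{-3}+\mu^4z)\,dz\\
&=\frac{r^2-y^2}{2r}\cdot\frac{1+\mu^4y^2r^2}{(1+\mu^2y^2)(1+\mu^2r^2)}\le r-y.\qedhere
\end{align*}
\end{proof}

Introduce the weight
\[
w(r)=\mu^{-1}|r|\log(1+\mu^2|r|^2).
\]
It increases with $|r|$, and $w(r)\le|r|^2$ since $\log(1+R^2)\le R$ for $R\ge0$. By Lemma~\ref{lem:K} and \eqref{eq:q}, $|S(q_{tt})|\lesssim w$ on $B\times V$. Cauchy's estimate in $t$ then gives
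\begin{equation}\label{eq:first}
|S(q_{tt})|+|\partial_t^2S(q_{tt})|\lesssim w\qquad\text{for }|t-1|<a,\ r\in V .
\end{equation}

\subsection{The fixed point}
For $\delta\in(0,1)$ to be chosen, let
\[
d(t,r)=a-|t-1|-|r|/\delta,\qquad \Omega=\{(t,r)\in B\times V:\ d(t,r)>0\}.
\]
On $\Omega$ we have $d<1$ and $|r|<\delta$. Let $Y$ be the Banach space of holomorphic functions on $\Omega$ which are odd in $r$ and for which
\[
\|f\|:=\sup_{\Omega,\ r\neq0}\ \frac{d\,|f|}{w}<\infty .
\]

\begin{lemma}\label{lem:S}
For $f\in Y$ we have, with constants independent of $\delta$,
\[
|Sf|\lesssim\delta^2\|f\|\,w,\qquad |\partial_t^2Sf|\lesssim\delta^2\|f\|\,\frac wd .
\]
\end{lemma}

\begin{proof}
Fix $(t,r)\in\Omega$ and write $d=d(t,r)$. For $y$ on the segment from $0$ to $r$ put $\sigma=|r-y|$. Then $d(t,y)=d+\sigma/\delta$ and $w(y)\le w(r)$. Lemma~\ref{lem:K} gives
\[
|Sf(t,r)|\lesssim\|f\|\,w(r)\int_0^{|r|}\frac{\sigma\,d\sigma}{d+\sigma/\delta}\le\delta|r|\,\|f\|\,w(r)\le\delta^2\|f\|\,w(r).
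\]
Next, apply Cauchy's estimate to $t'\mapsto K(t',r,y)f(t',y)$ on the disc $|t'-t|\le\frac12d(t,y)$, on which $d(t',y)\ge\frac12d(t,y)$. This yields
\[
|\partial_t^2Sf(t,r)|\lesssim\|f\|\,w(r)\int_0^\infty\frac{\sigma\,d\sigma}{(d+\sigma/\delta)^3}=\frac{\delta^2}{2d}\,\|f\|\,w(r).\qedhere
\]
\end{proof}

Put $\eps_f=S(q_{tt})+Sf$, so that $L\eps_f=q_{tt}+f$. Then $\eps_f$ solves \eqref{eq:eps} exactly when $f$ is a fixed point of
\[
\Phi(f)=\partial_t^2\eps_f+N(\eps_f).
\]
On the ball $\|f\|\le\delta^{-1}$, \eqref{eq:first} and Lemma~\ref{lem:S} give
\begin{equation}\label{eq:epsbound}
|\eps_f|\le Cw\le C|r|^2 ,
\end{equation}
with $C$ independent of $\delta$. For $|\eps|\le C|r|^2$, \eqref{eq:q} shows that
\[
|N'(\eps)|=|r|^{-2}\,|\cos(2q+2\eps)-\cos2q|\lesssim1 .
\]
Hence $|N(\eps_f)|\lesssim w$ and $|N(\eps_f)-N(\eps_{\tilde f})|\lesssim|S(f-\tilde f)|$ on the ball. In particular $N(\eps_f)$ is holomorphic across $r=0$, and it is odd. Using \eqref{eq:first} and Lemma~\ref{lem:S} again, we obtain
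\[
\|\Phi(0)\|\le C',\qquad \|\Phi(f)-\Phi(\tilde f)\|\le C'\delta^2\|f-\tilde f\| ,
\]
with $C'$ independent of $\delta$. Fix $\delta=\delta(\nu)$ so small that $\Phi$ is a contraction of the ball into itself. We get a solution $\eps$ of \eqref{eq:eps} on $\Omega$ which is holomorphic, odd in $r$, of order $O(r^3)$ at $r=0$, and satisfies \eqref{eq:epsbound}.

\subsection{Proof of Proposition~\ref{prop:inner}}
Undoing the rescaling, we have for each $t_0\in(0,1]$ an analytic solution $u$ of \eqref{eq:WM} on the real region $|t-t_0|+|r|/\delta<at_0$. It is odd in $r$ and $u_r(t,0)=2\lambda(t)$. Insert its Taylor series $u=\sum_{n\text{ odd}}u_n(t)r^n$ into
\[
r^2u_{rr}+ru_r-u=r^2u_{tt}+\big(\tfrac12\sin2u-u\big).
\]
For $n\ge3$ this expresses $(n^2-1)u_n$ as $u_{n-2}''$ plus a real polynomial in $u_1,\dots,u_{n-2}$. So all the $u_n$ are real and are determined by $u_1=2\lambda$. By analyticity in $r$, the local solutions are real and agree on overlaps. They define $u^{\inn}$ for $0\le r<a\delta t$, $0<t\le1$. We set $c=a\delta/12$.

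To prove \eqref{eq:inner}, return to the rescaled variables and write $\eps=r\,h(t,r^2)$. The function $h(t,\xi)$ is holomorphic on the set
\[
|\xi|<\mu^{-2}+2\Re\xi,\qquad |t-1|+|\xi|^{1/2}/\delta<a,
\]
and there $|h|\lesssim\mu^{-1}\log(1+\mu^2|\xi|)$ by \eqref{eq:epsbound}. For real $r\in[0,3c]$ this set contains the polydisc
\[
|t-1|<a/2,\qquad |\xi-r^2|<9c^2(\mu^{-2}+r^2).
\]
Indeed, the first condition holds because $9c^2\le\frac13$, and the second because $\mu\ge1$ gives $|\xi|<27c^2<(a\delta/2)^2$. Cauchy's estimates yield
\[
|\partial_t^j\partial_\xi^kh(1,r^2)|\lesssim\mu^{-1}(\mu^{-1}+r)^{-2k}\log(2+\mu r).
\]
Since $e^{i\theta}\eps=(x_1+ix_2)\,h(t,|x|^2)$, this function is smooth, and at $t=1$ the chain rule gives
\[
|\partial_t^j\nabla_x^k(e^{i\theta}\eps)|\lesssim\mu^{-1}(\mu^{-1}+r)^{1-k}\log(2+\mu r).
\]
As $\mu=t_0\lambda(t_0)$, scaling back gives \eqref{eq:inner} at time $t_0$. \qed

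\section{Continuation across the light cone}\label{sec:outer}

From now on all variables are real. Put
\[
\omega(r)=r^\nu(1+|\log r|),
\]
and note that $\omega(\kappa\rho)\le\omega(\kappa)\omega(\rho)$. We work in the strip $t\in\R$, $0<r\le r_0$, where $r_0\le\min\{c,e^{-2/\nu}\}$ is fixed below. On $(0,r_0]$ the function $r^{-\nu/2}\omega(r)$ is increasing.

Let $\chi$ be a smooth function of $t/r$ with $\chi=0$ for $r\le ct$ and $\chi=1$ for $r\ge2ct$. On $\Gamma=\{0<r\le r_0,\ r\le3ct\}$ define
\[
v_0=\chi\cdot(u^{\inn}-\pi),\qquad F=P(v_0).
\]
Here $v_0=0$ for $r\le ct$, so only times $t\le1$ are involved. Since $P(u^{\inn}-\pi)=0$, the function $F$ is supported in $ct\le r\le2ct$. We extend it by zero to a smooth function on the strip. On the support of $v_0$ we have $r\sim t$. So \eqref{eq:inner} and the identity $\pi-Q(R)=2\arctan(1/R)$ give, with constants independent of $r_0$,
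\begin{equation}\label{eq:F}
|\partial_{t,r}^\alpha v_0|\lesssim r^{-|\alpha|}\omega(r),\qquad |\partial_{t,r}^\alpha F|\lesssim r^{-2-|\alpha|}\omega(r).
\end{equation}
We shall extend $v_0$ to a solution of $P(v)=F$ on the whole strip.

\subsection{Existence}
The derivative of $\frac12\sin2v-\frac14v$ has modulus at most $\frac34$ for $|v|\le\frac\pi3$. We can therefore fix $g\in C^\infty(\R)$ with
\[
g(v)=\tfrac12\sin2v-\tfrac14v\quad\text{for }|v|\le1,\qquad |g'|\le\tfrac34\quad\text{on }\R .
\]
As long as $|v|\le1$, the equation $P(v)=F$ is equivalent to
\begin{equation}\label{eq:1d}
(\partial_r^2-\partial_t^2)(r^{1/2}v)=G[v]:=r^{-3/2}g(v)+r^{1/2}F .
\end{equation}
D'Alembert's formula, with $r$ as time and zero data at $r=0$, leads to the integral equation
\begin{equation}\label{eq:int}
v=WG[v],\qquad WG(t,r):=\frac1{2\sqrt r}\int_0^r\int_{|\tau-t|<r-y}G(\tau,y)\,d\tau\,dy .
\end{equation}

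\begin{prop}\label{prop:outer}
If $r_0$ is small enough, \eqref{eq:int} has a solution $v$ which vanishes for $r<c|t|$, equals $v_0$ on $\Gamma$, and satisfies $|v|\le C\omega(r)\le\frac12$. In particular $P(v)=F$ in the sense of distributions.
\end{prop}

\begin{proof}
Let $X$ be the Banach space of measurable functions on the strip which vanish for $r<c|t|$, with norm
\[
\|v\|_X=\operatorname*{ess\,sup}_{0<r\le r_0}\ \frac{\|v(\cdot,r)\|_{L^1(\R)}}{r\,\omega(r)} .
\]
Since $c<1$, the operator $W$ preserves the support condition. Suppose that $G$ satisfies this condition and that $\|G(\cdot,r)\|_{L^1}\le Mr^{-1/2}\omega(r)$. Using $\omega(y)\le(y/r)^{\nu/2}\omega(r)$ for $y\le r$, we get
\begin{align}
\|WG(\cdot,r)\|_{L^1}&\le\frac M{\sqrt r}\int_0^r(r-y)\,y^{-1/2}\omega(y)\,dy\le\frac{4M}{(1+\nu)(3+\nu)}\,r\,\omega(r),\label{eq:L1}\\
|WG(t,r)|&\le\frac M{2\sqrt r}\int_0^ry^{-1/2}\omega(y)\,dy\le M\omega(r).\label{eq:Linf}
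\end{align}
By \eqref{eq:F} this applies to $G[0]=r^{1/2}F$ with $M\lesssim1$. It also applies to $G[v]-G[\tilde v]$ with $M=\frac34\|v-\tilde v\|_X$. Thus $v\mapsto WG[v]$ maps $X$ to itself with Lipschitz constant
\[
\gamma=\frac3{(1+\nu)(3+\nu)}<1 .
\]
Its fixed point satisfies $\|v\|_X\lesssim1$, and so $|v|\lesssim\omega(r)$ by \eqref{eq:Linf}. The constants do not depend on $r_0$, and we now fix $r_0$ so small that $|v|,|v_0|\le\frac12$.

Let $(t,r)\in\Gamma$. Since $3c<1$, the triangle of integration in \eqref{eq:int} lies in $\Gamma$ and has its base in $\{t>0\}$. The function $v_0$ is smooth, solves \eqref{eq:1d} in $\Gamma$ and vanishes near this base. Hence $v_0=WG[v_0]$ on $\Gamma$. It follows that $z=\mathbf 1_\Gamma|v-v_0|\in X$ satisfies $z\le W(\frac34r^{-3/2}z)$. By \eqref{eq:L1}, $\|z\|_X\le\gamma\|z\|_X$, so $z=0$.
\end{proof}

\subsection{Regularity}
Let $I=(\frac14,1)$, and fix $\beta\in C_c^\infty(I)$ with $\sum_{\kappa\in2^{\mathbb Z}}\beta(r/\kappa)=1$ for $r>0$. For $0<\rho\le r_0$ put $v_\rho(t,r)=v(\rho t,\rho r)$.

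\begin{lemma}\label{lem:reg}
For $0\le s<\nu$ the pair $(v_\rho,\partial_tv_\rho)$ is continuous in $t\in\R$ with values in $H^{1+s}(I)\times H^s(I)$, and its norm is $\lesssim\omega(\rho)$, uniformly in $t$ and $\rho$.
\end{lemma}

\begin{proof}
It suffices to prove this under the additional hypothesis
\begin{equation}\label{eq:hyp}
\sup_t\|v_\rho(t)\|_{H^s(I)}\lesssim\omega(\rho)\qquad\text{for all }\rho\le r_0 .
\end{equation}
Indeed, \eqref{eq:hyp} holds for $s=0$ by Proposition~\ref{prop:outer}, and the conclusion for one value of $s$ gives \eqref{eq:hyp} for all exponents up to $s+1$. Finitely many steps reach any $s<\nu$.

The rescaled function satisfies $v_\rho=WG_\rho$, where
\[
G_\rho(t,r)=\rho^{3/2}G[v](\rho t,\rho r)=r^{-3/2}g(v_\rho)+r^{1/2}\rho^2F(\rho t,\rho r).
\]
By \eqref{eq:hyp}, \eqref{eq:moser} and \eqref{eq:F}, $\|G_\rho(t)\|_{H^s(I)}\lesssim\omega(\rho)$. For dyadic $\kappa\le1$ we have $G_\rho(t,r)=\kappa^{-3/2}G_{\kappa\rho}(t/\kappa,r/\kappa)$, and therefore
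\[
\|\beta(\cdot/\kappa)G_\rho(t)\|_{H^s(\R)}\lesssim\kappa^{-1-s}\omega(\kappa\rho).
\]
This piece vanishes for $|t|>\kappa/c$. Extend $G_\rho$ by zero to $r\le0$ and let $J=(-\infty,1)$. The only other piece which meets $J$ is the one with $\kappa=2$. It vanishes for $r\le\frac12$, so its $H^s(J)$ norm is $\lesssim\|G_\rho(t)\|_{H^s(I)}$, and on $J$ it vanishes for $|t|>1/c$. Summing, and using $s<\nu$,
\begin{equation}\label{eq:Gint}
\int_\R\|G_\rho(t)\|_{H^s(J)}\,dt\lesssim\omega(\rho)\sum_{\kappa\le1}\kappa^{-s}\omega(\kappa)\lesssim\omega(\rho).
\end{equation}
Differentiating the formula $v_\rho=WG_\rho$ gives
\[
(\partial_r\pm\partial_t)(r^{1/2}v_\rho)(t,r)=\int_0^\infty G_\rho(t\pm y,r-y)\,dy .
\]
Translations to the right act on $H^s(J)$ as a strongly continuous semigroup of contractions. By \eqref{eq:Gint} and Minkowski's inequality, the right side is therefore continuous in $t$ with values in $H^s(J)$, with norm $\lesssim\omega(\rho)$. Together with $|v_\rho|\lesssim\omega(\rho)$ on $I$, this proves the lemma.
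\end{proof}

\subsection{Truncation at large $r$}\label{sec:trunc}
Let $r_1=r_0/8$, and choose $\eta\in C_c^\infty((2r_1,8r_1))$ with $0\le\eta\le1$ and $\eta=1$ on $[3r_1,7r_1]$. For $0\le t\le T\le r_1$ consider the ordinary Cauchy problem
\[
\psi_{rr}-\psi_{tt}=r^{-3/2}g(r^{-1/2}\psi),\qquad (\psi,\psi_t)|_{t=0}=\eta\,r^{1/2}(v,v_t)|_{t=0}.
\]
By Lemma~\ref{lem:reg} the data lie in $H^{1+s}\times H^s$ for all $s<\nu$. Since $g(0)=0$, the Picard iterates are supported in $r_1\le r\le9r_1$, where the right side is globally Lipschitz in $\psi$. They converge to a solution in $C([0,T];H^1\times L^2)$. By \eqref{eq:moser} and the linear energy inequality, applied one derivative at a time, the solution lies in $C([0,T];H^{1+s}\times H^s)$ for all $s<\nu$. At $t=0$ we have $|r^{-1/2}\psi|\le\frac12$, and we fix $T$ so small that $|r^{-1/2}\psi|\le1$ on $[0,T]$.

For $t\le T$ and $r\ge3r_1$ we have $F=0$. By uniqueness and finite speed of propagation, $\psi=r^{1/2}v$ for $4r_1\le r\le6r_1$. We now \emph{redefine} $v$ to be $r^{-1/2}\psi$ for $r\ge5r_1$. Then $P(v)=F$ on $(0,T]\times(0,\infty)$, and $v=0$ for $r\ge1$.

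\section{Completion of the proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
For $0<t\le T$ set
\[
u=u^{\inn}\quad\text{for }r\le3ct,\qquad u=\pi+v\quad\text{for }r\ge2ct .
\]
The two definitions agree on the overlap because $v=v_0$ on $\Gamma$. Since $F=0$ for $r\ge2ct$, the function $u$ solves \eqref{eq:WM}. Part (a) follows from Proposition~\ref{prop:inner}, Lemma~\ref{lem:reg} and Section~\ref{sec:trunc}. Moreover $u/r$ is bounded on compact time intervals, so $u$ lies in the Strichartz class of the Cauchy theory \cite{STZ} and is the solution generated by its data at $t=T$.

The error splits as
\[
\eps=\eps_1+\eps_2+v,\qquad \eps_1=(1-\chi)\eps^{\inn},\qquad \eps_2=\chi\cdot\big(\pi-Q(\lambda r)\big).
\]
Fix $t$, and let $f$ be one of the three terms. We decompose $(f,f_t)$ by the cutoffs $\beta(r/\rho)$ with dyadic $\rho$. Only $\rho\lesssim1$ matters on $D$. Let $m(\rho)$ be the $\cH^s(\R^2)$ norm of the rescaled piece
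\[
\beta(r)\big(f(t,\rho r),\ \rho f_t(t,\rho r)\big).
\]
By scaling, the original piece has norm $\lesssim\rho^{-s}m(\rho)$. For a pair supported in $I$, the $\cH^s(\R^2)$ norm is controlled by the one-dimensional $H^{1+s}\times H^s$ norm.

\emph{(1) The term $v$.} Lemma~\ref{lem:reg} and Section~\ref{sec:trunc} give $m(\rho)\lesssim\omega(\rho)$. The sum $\sum_{\rho\lesssim1}\rho^{-s}\omega(\rho)$ is finite since $s<\nu$.

\emph{(2) The term $\eps_2$.} It is supported in $r\ge ct$, and $|\partial_t^j\partial_r^k\eps_2|\lesssim t^{-j}r^{-k}(\lambda r)^{-1}$. So only $\rho\ge ct$ occurs, and $m(\rho)\lesssim(t\lambda)^{-1}=t^\nu$. The sum is $\lesssim t^{\nu-s}|\log t|\lesssim1$.

\emph{(3) The term $\eps_1$.} It is supported in $r\le2ct$, the function $e^{i\theta}\eps_1$ is smooth, and it obeys \eqref{eq:inner}. We merge all the pieces with $\rho\le\lambda^{-1}$ into a single one, with a smooth cutoff to a disc of radius $\rho\sim\lambda^{-1}$. Then \eqref{eq:inner} gives $m(\rho)\lesssim t^{\nu-1}\rho\log(2+\lambda\rho)$, and the sum is at most a constant times
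\[
t^{\nu-1}\sum_{\lambda^{-1}\lesssim\rho\lesssim t}\rho^{1-s}\log(2+\lambda\rho)\lesssim
\begin{cases}
t^{\nu-s}|\log t|,&s<1,\\
t^{\nu-1}\log^2t,&s=1,\\
t^{\nu-1}\lambda^{s-1}=t^{2\nu-(1+\nu)s},&s>1 .
\end{cases}
\]
The first two expressions are bounded because $s<\nu$.

Items (1) and (2) prove (d), and together with (3) they prove (c). For (b), recall that $|\nabla_x(e^{i\theta}\eps)|^2=\eps_r^2+r^{-2}\eps^2$. We take $s=0$ and keep only the pieces with $\rho\lesssim t$. Each of the three sums is then $\lesssim t^\nu|\log t|=(t\lambda)^{-1}|\log t|$, which gives (b).

Finally, $u_r(t,0)=2\lambda(t)\to\infty$ as $t\to0$. Also $t\lambda(t)\to\infty$, so by (b) the energy of $u(t)$ in $r<t$ tends to $\cE(Q)>0$. Hence $u$ cannot be continued to $t=0$ in the energy space. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}
Suppose that such a solution exists. Since $1<\frac{2\nu}{1+\nu}<2$, we may assume $1<s<2$. The embedding $H^{1+s}(D)\subset C^{1,s-1}(\overline D)$ gives
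\[
\eps(t,r)=b(t)r+O(r^s),\qquad |b(t)|\lesssim1,
\]
uniformly in $t$. The error satisfies \eqref{eq:eps} with $q=Q(R)$, $R=\lambda(t)r$, and one computes
\[
t^2q_{tt}=(1+\nu)^2\frac{4R}{(1+R^2)^2}-\nu(1+\nu)\frac{2R}{1+R^2},\qquad Lr=\lambda\,\frac{8R}{(1+R^2)^2}.
\]
Choose $\zeta\in C_c^\infty((1,2))$ which is orthogonal in $L^2(R\,dR)$ to $R(1+R^2)^{-2}$ but not to $R(1+R^2)^{-1}$. Choose also a nonzero $\zeta_0\in C_c^\infty((1,2))$ with $\zeta_0\ge0$. For small $t_0$, integrate \eqref{eq:eps} against $t_0^{-1}\zeta_0(t/t_0)\zeta(R)\,r\,dr\,dt$, and write $\lambda_0=\lambda(t_0)$.

The term $q_{tt}$ contributes a nonzero constant times $t_0^{2\nu}$. The term $L(b(t)r)$ contributes zero. After integration by parts, the rest of $L\eps$ contributes $O(\lambda_0^{-s})$, and $\eps_{tt}$ contributes $O(t_0^{2\nu}\lambda_0^{-1})$. Since $|N(\eps)|\lesssim\eps^2/r^2\lesssim1$, the nonlinear term contributes $O(\lambda_0^{-2})$. Hence $t_0^{2\nu}\lesssim\lambda_0^{-s}=t_0^{(1+\nu)s}$ as $t_0\to0$, which contradicts $(1+\nu)s>2\nu$. \qed

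\end{document}
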